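\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Proposition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{On conformally invariant symmetries and integrability of dispersionless addition formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equations $G(\partial^2F)=0$ in $n\geq3$ variables with symbol of rank at least three are considered. The addition formula of the dispersionless BKP (dBKP) hierarchy is an example. It is proved that a nonlinearizable equation of this type is integrable by hydrodynamic reductions if and only if its solutions carry one nonelementary conformally invariant symmetry. For the dBKP addition formula all conformally invariant symmetries are found, and the conformally invariant equations of Bogdanov and Konopelchenko are shown to determine a $\tau$-function.
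\end{abstract}

\section{Introduction}
Dispersionless integrable hierarchies are encoded in addition formulae, which are nonlinear relations between second derivatives of the $\tau$-function $F$ (see e.g. \cite{TT,Takasaki,SZ}).

By means of quasiclassical $\bar\partial$-dressing, Bogdanov and Konopelchenko found that the addition formulae of the dKP, Toda \cite{dtau} and dBKP \cite{BK} hierarchies have conformally invariant symmetries. These are functions $\phi$ such that $\delta F=f(\phi)$ is a symmetry for every analytic $f$. Eliminating $F$, they obtained conformally invariant equations as necessary conditions on $\phi$. Eigenfunction symmetries of a similar kind occur for heavenly type equations \cite{KS}.

General relations between second derivatives, called Hirota type equations, have since been studied in detail. In three variables the integrable ones form a 21-dimensional family, which contains the dBKP addition formula \cite{FHK} and whose generic member is the vanishing of a genus three theta constant \cite{CF}. Integrability is equivalent to the Einstein-Weyl property in three variables \cite{FK} and to self-duality in four \cite{FKN}, and these properties correspond to Lax pairs \cite{CK}. Each of these criteria amounts to a whole family of null surfaces through every point.

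In the present paper we show that a single conformally invariant symmetry characterizes integrability, in any number of variables. One only has to discard an explicit class of elementary symmetries, which nonintegrable equations can also have. The criterion remains valid when the symmetry contains finitely many derivatives of $f$. We then return to the dBKP hierarchy and prove converses to the constructions of \cite{BK}. The idea that one extra invariant forces wave interaction amplitudes to vanish is due to Zakharov and Schulman \cite{ZS}. For scalar evolution equations in $1+1$ dimensions, a result of the type `one symmetry implies integrability' was proved in \cite{SW}.

\section{Hirota type equations and their symmetries}
All functions below are local and holomorphic, and domains are connected. Let $U$ be the Hessian matrix of $F(x_1,\dots,x_n)$. We consider the equation
\be
G(U)=0
\label{G}
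\ee
in a sufficiently small neighbourhood $M$ of a point $U_*$ of the hypersurface $G=0$. The differentials of $G$ at $U$ are denoted by $G',G'',G'''$. For covectors $\xi,\eta$ we put $\xi\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$ and define the symbol by $g(\xi,\eta)=G'(\xi\eta)=g^{rs}\xi_r\eta_s$. We assume throughout that $\mathrm{rank}\,g\geq3$. Then
$$
Q_U=\{\xi:\ g(\xi,\xi)=0,\ g\xi\neq0\}
$$
is the smooth part of an irreducible quadric. We put $\Theta=\{(U,\theta):U\in M,\ \theta\in Q_U\}$.

After a linear change of $x$, we may take $G$ to be $U_{11}$ minus a function of the other entries. The derivatives of a solution of orders $2,\dots,k$ form a space $J^k$, whose coordinates are $U\in M$ and the free derivatives $F_\alpha$, $3\leq|\alpha|\leq k$, $\alpha_1\leq1$. By the Cauchy-Kovalevskaya theorem, each point of $J^k$ comes from a solution. An \emph{additional equation} is a relation $P=0$, where $P$ is a nonzero polynomial in the free derivatives with coefficients holomorphic on $M$.

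In the same way, a polynomial in $\xi$ reduces modulo $g(\xi,\xi)$ to a combination of the monomials $\xi^\alpha$ with $\alpha_1\leq1$, and these are linearly independent on $Q_U$. In particular, the squares $\xi^2$, $\xi\in Q_U$, span $T_UM$.

A symmetry of a solution $F$ is a solution of $\Box\,\delta F=0$, where $\Box=g^{rs}(U(x))\partial_{x_r}\partial_{x_s}$. No locality in $F$ is assumed. A \emph{wave symmetry} of order $L$ with \emph{phase} $\phi$ is an expression
$$
\delta F=\psi_0f^{(L)}(\phi)+\psi_1f^{(L-1)}(\phi)+\dots+\psi_Lf(\phi)
$$
which is a symmetry for every $f$. We require that $\psi_0$ and the vector field $X=g^{rs}\phi_r\partial_{x_s}$ have no zeros. Collecting the derivatives of $f$, we get the eikonal and transport equations
\be
g(d\phi,d\phi)=0,\qquad 2X\psi_l+\psi_l\,\Box\phi+\Box\psi_{l-1}=0,\quad 0\leq l\leq L,
\label{transport}
\ee
where $\psi_{-1}=0$, and the condition $\Box\psi_L=0$. The case $L=0$, $\psi_0=1$ is that of a \emph{conformally invariant symmetry},
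\be
g(d\phi,d\phi)=0,\qquad \Box\phi=0.
\label{conf}
\ee

The function $\ell=a\cdot x+b\cdot\nabla F$ with constant $a,b$ is always a symmetry, and $d\ell=a+Ub$. It satisfies (\ref{conf}) for all solutions $F$ exactly when $(a,b)$ belongs to the algebraic cone
$$
\mathcal C=\{(a,b)\in\C^{2n}:\ g(a+Ub,a+Ub)=0\ \text{ for all }U\in M\}.
$$
We call $\theta\in Q_U$ \emph{elementary} if $\theta=a+Ub$ for some $(a,b)\in\mathcal C$. A phase $\phi$ is elementary if $d\phi$ is elementary at every point. For example, $f(x_3)$ is a symmetry of any equation that does not contain $F_{33}$, integrable or not.

Equation (\ref{G}) is called linearizable if a linear symplectic transformation of $(x,\nabla F)$ makes it linear. Such equations are integrable. They have to be set apart, since for a linear equation every phase is elementary. Our main result is the following.

\begin{theorem}\label{main}
For a nonlinearizable equation (\ref{G}) with $\mathrm{rank}\,g\geq3$ the following conditions are equivalent.
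\begin{itemize}
\item[(i)] The equation is integrable by hydrodynamic reductions.
\item[(ii)] Every solution has a nonelementary conformally invariant symmetry near each point of a dense open subset of its domain.
\item[(iii)] For some $L$, no additional equation holds for all the solutions that have a wave symmetry of order $L$ with a nonelementary phase.
\end{itemize}
\end{theorem}
Clearly (ii) implies (iii). We prove (iii)$\Rightarrow$(i) in Section 4 and (i)$\Rightarrow$(ii) in Section 5.

\section{Hydrodynamic reductions}
We write the integrability test of \cite{FKh,FHK} in Darboux-Egorov form (compare \cite{Pavlov}). A reduction is an ansatz $U=U(R^1,\dots,R^m)$ with $dR^i$ proportional to covectors $\xi_i(R)$. In Sections 3--5 the indices $i,j,k$ number covectors. Symmetry of the third derivatives of $F$ gives $\partial_iU=\xi_i^2$, after a rescaling of $\xi_i$. Tsarev's commutativity conditions say that $\partial_i\xi_j$ is a combination of $\xi_i$ and $\xi_j$. Using $\partial_i\xi_j^2=\partial_j\xi_i^2$ and differentiating (\ref{G}) twice, we obtain the Gibbons-Tsarev system
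\be
\partial_iU=\xi_i^2,\qquad \partial_i\xi_j=\beta_{ij}\xi_i,\qquad
\beta_{ij}=\beta(\xi_i,\xi_j)=-\frac{G''(\xi_i^2,\xi_j^2)}{2g_{ij}},
\label{GT}
\ee
where $i\neq j$, $\xi_i\in Q_U$ and $g_{ij}=g(\xi_i,\xi_j)$.

We regard (\ref{GT}) as the definition of a derivation $\partial_i$, acting on functions of $U$ and of the $\xi_j$ with $j\neq i$. It preserves the relations $G=0$ and $g_{jj}=0$. Identities below are meant wherever their denominators are nonzero. For distinct indices,
\be
[\partial_i,\partial_j]U=0,\qquad
[\partial_i,\partial_j]\xi_k=E_{i;jk}\,\xi_j-E_{j;ik}\,\xi_i,
\label{comm}
\ee
where $E_{i;jk}=\partial_i\beta_{jk}-\beta_{ij}\beta_{ik}$. Applying $\partial_1$ to $G''(\xi_2^2,\xi_3^2)+2\beta_{23}g_{23}=0$, and using
\be
\partial_1g_{23}=G''(\xi_1^2,\xi_2\xi_3)+\beta_{12}g_{13}+\beta_{13}g_{12},
\label{dg}
\ee
we find
\be
-2g_{23}E_{1;23}=T_{123},
\label{ET}
\ee
where
\be
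T_{123}=G'''(\xi_1^2,\xi_2^2,\xi_3^2)
+2\sum_{\rm cyc}\bigl(\beta_{12}G''(\xi_1\xi_2,\xi_3^2)+\beta_{12}\beta_{13}g_{23}\bigr).
\label{T}
\ee
The function $T$ is symmetric in its three covectors and homogeneous of degree two in each. Integrability by hydrodynamic reductions means that the compatibility conditions of (\ref{GT}) hold identically. Thus it is the condition $T\equiv0$.

Let $\theta=a+Ub$ be elementary. Differentiating the relation that defines $\mathcal C$ along $\xi^2$, we get
\be
\beta(\theta,\xi)=\xi\cdot b.
\label{betalin}
\ee
So $b$ and $a$ are determined by $(U,\theta)$ and depend on it continuously. Hence the elementary pairs form a closed subset of $\Theta$.

\begin{theorem}\label{lin}
If the elementary covectors are Zariski dense in $Q_U$ for one $U\in M$, then (\ref{G}) is linearizable.
\end{theorem}
\begin{proof}
Subtracting a quadratic form from $F$, we move this point to $U=0$, so that $a=\theta$. By (\ref{betalin}), $\theta'\cdot b(\theta)=\theta\cdot b(\theta')$ for elementary $\theta,\theta'$ with $g(\theta,\theta')\neq0$. Letting $\theta'$ run through a basis of elementary covectors, we see that $b(\theta)=B\theta$ on a Zariski dense set. The same relation shows that the matrix $B$ is symmetric.

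Thus $1+UB$ maps $Q_0$ into $Q_U$ for $U\in M$ near $0$, and $(1+BU)g(U)(1+UB)$ is a nonzero multiple of $g(0)$. For the symplectic transformation $\tilde U=U(1+BU)^{-1}$ we have $d\tilde U=(1+UB)^{-1}dU(1+BU)^{-1}$. Hence $\mathrm{tr}(g(0)d\tilde U)$ is a multiple of $\mathrm{tr}(g(U)dU)$, which vanishes on $M$. The equation becomes $\mathrm{tr}(g(0)\tilde U)=0$.
\end{proof}

\section{Symmetries of nonintegrable equations}
We first show that, on a generic solution, $T$ vanishes when one of its arguments is the differential of a phase. Then we show that one nonelementary phase makes $T$ vanish identically.

We use Chevalley's theorem in the following form. Consider polynomial equations and inequations in $y\in\C^d$, with coefficients in a ring of functions of parameters. The parameters for which they have a solution form a finite union of sets $\{r_1=\dots=r_s=0,\ r_0\neq0\}$, with $r_j$ in the same ring. We also use three standard facts on analytic sets \cite{Chirka}. The local dimension is upper semicontinuous. It equals the dimension of the tangent cone. The local codimension does not increase on passing to the preimage under a holomorphic map of manifolds.

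\begin{theorem}\label{obstr}
Fix $L$ and a polynomial $h(U,\theta)$ in $\theta$ with coefficients holomorphic on $M$. There are additional equations $P=0$ and $P_h=0$ with the following properties. Let $\phi$ be the phase of a wave symmetry of order $L$ of a solution $F$, and put $U=U(x)$, $\xi_0=d\phi(x)$.
\begin{itemize}
\item[(a)] If $P\neq0$ at $x$, then $T_{012}=0$ for all $\xi_1,\xi_2\in Q_U$.
\item[(b)] If $P_h\neq0$ at $x$ and $h(U,d\phi)$ vanishes near $x$, then $\partial_1h(U,\xi_0)=0$ for all $\xi_1\in Q_U$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Equations along a ray.} Let $y\in\C^d$ consist of the derivatives of $\phi$ of orders $1,\dots,2L+4$ and the derivatives of $\psi_l$ of orders $0,\dots,2(L-l)+2$, $0\leq l\leq L$. Differentiating (\ref{transport}), we express $Xy$ as a polynomial in $y$ and the free derivatives of $F$, with coefficients holomorphic on $M$. No other derivatives of $\phi$ or $\psi_l$ appear. Hence, by virtue of (\ref{G}) and (\ref{transport}),
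$$
X^r\Box\psi_L=c_r,\qquad r=0,1,\dots,
$$
where the $c_r$ are polynomials of the same kind. For a wave symmetry they all vanish.

Put $m=d+2$ and $\rho=m(m+3)/2$. For large $k$, define a locally closed analytic set $Z\subset J^k\times\C^d$ by
$$
\xi_0\in Q_U,\qquad \psi_0=1,\qquad c_0=\dots=c_{\rho-1}=0,\qquad
T_{012}\not\equiv0\ \text{ in }\xi_1,\xi_2.
$$
The last condition is open. It says that some coefficient of the polynomial $g_{01}g_{02}g_{12}T_{012}$, reduced in $\xi_1$ and $\xi_2$, is nonzero. The condition $\psi_0=1$ can be met at any given point by rescaling the symmetry.

We claim that $\mathrm{codim}\,Z\geq m-1$. Granting this, $\dim Z<\dim J^k$, and the projection of $Z$ to $J^k$ has measure zero. In Chevalley's description of this projection, each nonempty piece then has an equation $r_j=0$ with $r_j\not\equiv0$. The product of these $r_j$ is the required $P$.

The scaling $F\to t^{-2}F(tx)$, $\phi\to t^{-1}\phi(tx)$, $\psi_l\to t^l\psi_l(tx)$ multiplies $c_r$ by $t^{L+2+r}$ and preserves $Z$. As $t\to0$, it takes any point of $Z$ to a point $\zeta\in Z$ at which all coordinates other than $U,\xi_0,\psi_0$ are zero. By semicontinuity, it suffices to prove the claim at such a point $\zeta$.

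\emph{Interaction of $m$ small waves.} From now on $g,\beta,T$ and the differentials of $G$ are taken at the matrix $U$ of $\zeta$. We write $X_0,\Box_0$ for the corresponding operators with constant coefficients. Since $Q_U$ is irreducible, generic $\xi_1,\dots,\xi_m\in Q_U$ satisfy
$$
\mu_i:=g_{0i}\neq0,\qquad g_{ij}\neq0,\qquad T_{0ij}\neq0\quad(i\neq j).
$$
Rescaling the $\xi_i$, we make the sums $\mu_i+\mu_j$, $i\leq j$, distinct and nonzero. With $e_i=e^{\xi_i\cdot x}$, put
\begin{align*}
F&=\tfrac12x\cdot Ux+\sum_i\eps_ie_i+\sum_{i<j}\beta_{ij}\eps_i\eps_je_ie_j+\sum_i\eps_i^2u_ie_i^2,\\
\phi&=\xi_0\cdot x+\sum_i\beta_{0i}\eps_ie_i+\sum_{i<j}\gamma_{ij}\eps_i\eps_je_ie_j+\sum_i\eps_i^2v_ie_i^2,
\end{align*}
where $\gamma_{ij}$ are constants and $u_i,v_i$ are affine functions of $x$.

Equation (\ref{G}) holds at the orders $\eps_i$ and $\eps_i\eps_j$ by the definitions of $Q_U$ and $\beta_{ij}$. At the order $\eps_i^2$ it reads $8g(du_i,\xi_i)+G''(\xi_i^2,\xi_i^2)=0$, which can be solved because $g\xi_i\neq0$.

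The eikonal equation holds at the order $\eps_i$ by the definition of $\beta_{0i}$. At the order $\eps_i^2$ it determines $v_i$, because $X_0$ is invertible on affine multiples of $e_i^2$. At the order $\eps_i\eps_j$ it reads
\begin{multline*}
G'''(\xi_0^2,\xi_i^2,\xi_j^2)+\beta_{ij}G''((\xi_i+\xi_j)^2,\xi_0^2)
+2\beta_{0j}G''(\xi_i^2,\xi_0\xi_j)\\
+2\beta_{0i}G''(\xi_j^2,\xi_0\xi_i)+2\beta_{0i}\beta_{0j}g_{ij}+2(\mu_i+\mu_j)\gamma_{ij}=0.
\end{multline*}
Substituting $G''(\xi_i^2,\xi_0^2)=-2\beta_{0i}\mu_i$ and comparing with (\ref{T}), we get
$$
\gamma_{ij}=\beta_{ij}(\beta_{0i}+\beta_{0j})-\frac{T_{0ij}}{2(\mu_i+\mu_j)}.
$$
Now $\Box\phi=W+O(\eps^3)$, where $W$ is quadratic in $\eps$. The coefficient of $\eps_i\eps_je_ie_j$ in $W$ is
$$
2g_{ij}\gamma_{ij}+(\beta_{0i}+\beta_{0j})G''(\xi_i^2,\xi_j^2)=-\frac{g_{ij}T_{0ij}}{\mu_i+\mu_j},
$$
and the other terms are affine multiples of $\eps_i^2e_i^2$. On functions of this form $X_0$ is invertible. The transport equations are therefore solved up to $O(\eps^3)$ by
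$$
\psi_0=1-\tfrac12X_0^{-1}W,\qquad \psi_l=-\tfrac12X_0^{-1}\Box_0\psi_{l-1}.
$$
The trajectory of $X$ through the origin is $x(t)=t\,g\xi_0+O(\eps)$. Along it,
\be
\Box\psi_L=\sum_{i<j}w_{ij}\eps_i\eps_je^{(\mu_i+\mu_j)t}
+\sum_i\eps_i^2(w_i+w_i't)e^{2\mu_it}+O(\eps^3),
\label{ray}
\ee
with some constants $w_i,w_i'$ and with
$$
w_{ij}=\Bigl(-\frac{g_{ij}}{\mu_i+\mu_j}\Bigr)^{L+2}T_{0ij}\neq0.
$$

\emph{The dimension estimate.} The free derivatives of $F$, the entries of its Hessian other than $F_{11}$, and the derivatives $y$, all taken at $x=0$, define a holomorphic map $\iota:(\C^m,0)\to(J^k\times\C^d,\zeta)$. Equations (\ref{G}) and (\ref{transport}) hold up to $O(\eps^3)$. So, to the same accuracy, $c_r\circ\iota$ is the $r$-th derivative of (\ref{ray}) at $t=0$.

The $\rho$ functions $e^{(\mu_i+\mu_j)t}$, $i\leq j$, and $te^{2\mu_it}$ are a fundamental system of a linear equation with constant coefficients, so their Wronskian is nonzero. Hence, for every $i<j$, a linear combination of $c_0\circ\iota,\dots,c_{\rho-1}\circ\iota$ equals $\eps_i\eps_j+O(\eps^3)$. The tangent cone of $\iota^{-1}(Z)$ at $0$ thus lies in the union of the coordinate axes. Therefore
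$$
\mathrm{codim}_\zeta Z\geq\mathrm{codim}_0\,\iota^{-1}(Z)\geq m-1,
$$
which proves (a).

For (b), replace $c_r$ by the expression for $X^rh(U,d\phi)$, $0\leq r<m$, which is multiplied by $t^r$ under the scaling. Replace the last condition in the definition of $Z$ by $\partial_1h\not\equiv0$ in $\xi_1$. At a point $\zeta$ as above, choose the $\xi_i$ with $\partial_ih\neq0$ in place of $T_{0ij}\neq0$. The same functions $F,\phi$ give
$$
c_r\circ\iota=\sum_i\mu_i^r\,(\partial_ih)\,\eps_i+O(\eps^2).
$$
The $\mu_i$ are distinct, so $0$ is an isolated point of $\iota^{-1}(Z)$. Hence $\mathrm{codim}\,Z\geq m$, and we conclude as before.
\end{proof}

\subsubsection*{From one phase to all covectors}
For a local holomorphic field $\xi(U)\in Q_U$, the derivation $\partial_1$ with $\xi_1=\xi(U)$ is a vector field $V_\xi$ on the part of $\Theta$ where $g(\theta,\xi)\neq0$,
$$
\dot U=\xi^2,\qquad \dot\theta=\beta(\theta,\xi)\,\xi.
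$$

\begin{theorem}\label{one}
Let $\mathcal N\subset\Theta$ be invariant under the local flows of all $V_\xi$. Suppose that $T_{012}=0$ for $(U,\xi_0)\in\mathcal N$ and all $\xi_1,\xi_2$. If $(U,\theta)\in\mathcal N$ and $T$ does not vanish identically at $U$, then $\theta$ is elementary.
\end{theorem}
\begin{proof}
Put $\xi_0=\theta$ and take generic $\xi_1,\xi_2,\xi_3$. By the definition of $E$,
$$
\partial_0E_{1;23}-\partial_1E_{0;23}
=[\partial_0,\partial_1]\beta_{23}-\partial_0(\beta_{12}\beta_{13})+\partial_1(\beta_{02}\beta_{03}).
$$
By (\ref{ET}), every $E$ that has $0$ among its indices vanishes at our point. So the commutator is zero by (\ref{comm}). Also $\partial_0\beta_{1j}=\beta_{01}\beta_{0j}$ and $\partial_1\beta_{0j}=\beta_{01}\beta_{1j}$ for $j=2,3$, so the other two terms on the right cancel. Finally, $\partial_1E_{0;23}=0$, because $E_{0;23}$ vanishes over $\mathcal N$ and $\mathcal N$ is invariant.

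Hence $\partial_0E_{1;23}=0$, and likewise $\partial_0E_{2;13}=0$. These two functions are $-T_{123}/(2g_{23})$ and $-T_{123}/(2g_{13})$, and $T_{123}\neq0$. It follows that
$$
\partial_0\ln g_{23}=\partial_0\ln g_{13}.
$$
Fix $\xi_1,\xi_3$ and denote the right-hand side by $c$. By (\ref{dg}),
$$
g_{03}\beta_{02}=c\,g_{23}-G''(\xi_0^2,\xi_2\xi_3)-\beta_{03}g_{02}.
$$
So $\beta_{02}$ is linear in $\xi_2$, that is, $\beta(\theta,\xi)=\xi\cdot b$ for a unique vector $b$. We put $a=\theta-Ub$.

This argument applies at all nearby points of $\mathcal N$. The vector $b$ is determined by $n$ values of $\beta(\theta,\cdot)$, so it is holomorphic along a trajectory of $V_\xi$. Transport a generic $\xi_2$ along the trajectory by (\ref{GT}), with $\xi_1=\xi(U)$. Then
$$
\partial_1\beta_{02}=\beta_{12}\,\xi_1\cdot b+\xi_2\cdot\dot b=\beta_{12}\beta_{01}+\xi_2\cdot\dot b.
$$
Since $E_{1;02}=0$, we get $\dot b=0$. Then $\dot a=\beta_{01}\xi_1-(\xi_1\cdot b)\xi_1=0$.

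Choose fields $\xi(U)$ with $g(\theta,\xi)\neq0$ whose squares form a basis of $T_UM$. The composition of their flows reaches every nearby $\tilde U\in M$ without changing $a$ and $b$. Thus $a+\tilde Ub\in Q_{\tilde U}$ on an open subset of $M$, and $(a,b)\in\mathcal C$.
\end{proof}

We can now prove that (iii) implies (i). Suppose that $T\not\equiv0$. Let $\mathcal A$ be the ring of polynomials in $\xi_0$ whose coefficients are germs at $U_*$ of holomorphic functions on $M$. Reduction in $\xi_1$ gives
$$
g_{01}\partial_1h=\sum_\alpha\xi_1^\alpha\,\delta_\alpha h,\qquad h\in\mathcal A,
$$
with finitely many derivations $\delta_\alpha$ of $\mathcal A$. Start from the coefficients of the reduced polynomial $g_{01}g_{02}g_{12}T_{012}$ and apply the $\delta_\alpha$ repeatedly. Since $\mathcal A$ is Noetherian, after finitely many steps we have a list $h_1,\dots,h_s$ which generates an ideal stable under all $\delta_\alpha$. We take $M$ so small that the relations expressing this stability hold on $M$. This choice does not depend on $L$.

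Along a trajectory of $V_\xi$ the functions $h_1,\dots,h_s$ satisfy a linear homogeneous system of ordinary differential equations. Their common zero set $\mathcal N\subset\Theta$ therefore satisfies the assumptions of Proposition~\ref{one}.

Given $L$, let $P_L$ be the product of $P,P_{h_1},\dots,P_{h_s}$ from Proposition~\ref{obstr} and of a nonzero coefficient of the fully reduced polynomial $g_{12}g_{13}g_{23}T_{123}$. Let $\phi$ be the phase of a wave symmetry of order $L$ of a solution on which $P_L\not\equiv0$. On the dense open set where $P_L\neq0$, part (a) and successive applications of part (b) give $h_r(U,d\phi)=0$ for all $r$. By Proposition~\ref{one}, $d\phi$ is elementary on this set, and by closedness it is elementary everywhere. So every solution with a nonelementary phase of order $L$ satisfies $P_L=0$, and (iii) fails.

\section{Symmetries of integrable equations}
To construct symmetries we use Tsarev's generalized hodograph method \cite{Tsarev}.

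\begin{theorem}\label{jets}
Let $T\equiv0$. For any point of $J^k$ over $U_0\in M$ and any $\theta\in Q_{U_0}$, there is a solution with this jet at $x=0$ which has a conformally invariant symmetry with $d\phi(0)=\theta$.
\end{theorem}
\begin{proof}
Consider the system
\be
\frac{\partial U}{\partial R^i}=\eps_ie^{R^i}\xi_i^2,\qquad
\frac{\partial\xi_j}{\partial R^i}=\eps_ie^{R^i}\beta_{ij}\xi_i,\qquad
\frac{\partial H_j}{\partial R^i}=\eps_ie^{R^i}\beta_{ij}H_i,
\label{hodo}
\ee
where $1\leq i\leq m$, $0\leq j\leq m$, $j\neq i$, $U\in M$ and $\xi_j\in Q_U$. Its compatibility conditions hold identically, since all $E_{i;jk}$ vanish. By the Darboux-Riquier existence theorem \cite{Ritt}, such a system has a unique holomorphic solution with $U,\xi_0,H_0$ prescribed at the origin and $\xi_j,H_j$, $j\geq1$, prescribed on the $R^j$-axis. The solution is holomorphic in the parameters $\eps$.

At the origin we take $U=U_0$, $\xi_0=\theta$, $H_0=0$ and generic $\xi_j=\eta_j$. On the $R^j$-axis we take $H_j=R^j$, and keep constant $n-1$ components of $\xi_j$ which serve as local coordinates on $Q_U$.

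The equations $\xi_i(R)\cdot x=H_i(R)$, $1\leq i\leq m$, define $R(x)$ with $R(0)=0$. In the differential of the $i$-th equation, the coefficient of $dR^j$, $j\neq i$, is a multiple of $\xi_j\cdot x-H_j=0$. Hence $dR^i=\nu_i\xi_i$ for some functions $\nu_i$. The derivative of $U(R(x))$ is the symmetric tensor $\sum\eps_ie^{R^i}\nu_i\xi_i^3$, so $U(R(x))$ is the Hessian of a solution $F$. Put
$$
\phi=\xi_0(R)\cdot x-H_0(R).
$$
The same cancellation gives $d\phi=\xi_0$. The Hessian of $\phi$ is $\sum\eps_ie^{R^i}\nu_i\beta_{0i}\xi_i^2$. Thus $\phi$ satisfies (\ref{conf}).

At $\eps=0$ we have $\xi_i=\eta_i$ and $R^i=\eta_i\cdot x$. Therefore
$$
F_\alpha(0)=\sum_i\eps_i\eta_i^\alpha+O(\eps^2),\qquad|\alpha|\geq3.
$$
Let $m$ be the number of free derivatives in $J^k$. The corresponding monomials are independent on $Q_{U_0}$, so the matrix $(\eta_i^\alpha)$ is invertible. Hence all sufficiently small values of the free derivatives are attained. The scaling $F\to t^{-2}F(tx)$, $\phi\to t^{-1}\phi(tx)$ gives all values.
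\end{proof}

To pass from jets to a given solution, we use Ritt's theorem of zeros \cite{Ritt}. It concerns a finite system of partial differential polynomials with coefficients meromorphic in a domain. If a differential polynomial $\Delta$ vanishes on all holomorphic solutions of the system in subdomains, then a power of $\Delta$ belongs to the differential ideal generated by the system.

Let (\ref{G}) be integrable and nonlinearizable, let $F$ be a solution, and let $\Omega$ be any ball in its domain. The pairs $(x,\theta)$ with $x\in\Omega$, $\theta\in Q_{U(x)}$ form a connected manifold $\Theta_F$. Apply Chevalley's theorem to the conditions $\theta=a+U(x)b$, $(a,b)\in\mathcal C$. By Proposition~\ref{lin}, each resulting piece that meets $\Theta_F$ has an equation which does not vanish identically on $\Theta_F$. Let $\Delta(x,\theta)$ be the product of these equations and of $g^{1s}\theta_s$. It is a polynomial in $\theta$, not identically zero on $\Theta_F$. Where $\Delta\neq0$, a null covector $\theta$ lies in $Q_{U(x)}$ and is nonelementary.

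Suppose that $\Delta(x,d\phi)=0$ for all local solutions of (\ref{conf}) in $\Omega$. By Ritt's theorem, a power of $\Delta$ is a finite combination of derivatives of the left-hand sides of (\ref{conf}). Choose $(x,\theta)\in\Theta_F$ such that $\Delta\neq0$ and the coefficients of this combination are regular at $x$. The derivatives in question involve only a finite jet of $F$ at $x$. Proposition~\ref{jets} provides a jet of $\phi$ with $d\phi=\theta$ on which they all vanish, a contradiction.

So every ball contains a subdomain with a nonelementary conformally invariant symmetry. This gives (ii) and completes the proof of Proposition~\ref{main}.

\subsubsection*{Equations in three variables}
For $n=3$ both sides of the alternative can be made explicit. Parametrize the conic by a covector $\theta(U,\lambda)$, quadratic in $\lambda$, with $g(\theta_\lambda,\theta_\lambda)=1$. Put $Y_0=g\theta$, $Y_1=g\theta_\lambda$, $Y_2=g\theta_{\lambda\lambda}$. Then $Y_0,Y_1$ span $\ker\theta$, and
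$$
g=Y_1\otimes Y_1-Y_0\otimes Y_2-Y_2\otimes Y_0.
$$
A null gradient is proportional to $\theta(U(x),\lambda(x))$. The conditions $d\theta(Y_0,Y_1)=0$ and $\Box\phi=0$ take, respectively, the form
\be
Y_0\lambda=(\partial_{Y_1}\theta)\cdot Y_0-(\partial_{Y_0}\theta)\cdot Y_1,\qquad
Y_1\lambda=2(\partial_{Y_2}\theta)\cdot Y_0-(\partial_{Y_1}\theta)\cdot Y_1,
\label{Lax}
\ee
where the derivatives on the right are taken at fixed $\lambda$. So conformally invariant symmetries, up to $\phi\to f(\phi)$, correspond to solutions $\lambda(x)$ of (\ref{Lax}).

Equations (\ref{Lax}) define a distribution of planes in the space of $(x,\lambda)$. Its Frobenius condition at a point depends only on $\lambda$ and the 4-jet of $F$, and it holds on the graph of any solution $\lambda(x)$. If $T\equiv0$, it therefore holds everywhere, by Proposition~\ref{jets}. Then (\ref{Lax}) is a Lax pair with two first integrals $I_1,I_2$, and all its solutions are given by relations $\Psi(I_1,I_2)=0$. This is the known description of null totally geodesic foliations of the Einstein-Weyl structure of \cite{FK}. For the link between such foliations and harmonic morphisms, see \cite{LP,NT}.

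\begin{theorem}\label{four}
Let $n=3$ and let (\ref{G}) be nonintegrable. Then $\mathcal C$ consists of at most four lines, and this bound is attained. On a solution with $P_L\not\equiv0$, the phase of every wave symmetry of order $L$ is, near a generic point, a function of one of the corresponding expressions $a\cdot x+b\cdot\nabla F$.
\end{theorem}
\begin{proof}
Fix nonproportional $\xi_1,\xi_2$ and consider $T_{012}=-2g_{01}(\partial_2\beta_{01}-\beta_{02}\beta_{12})$ as a function of $\xi_0$. In terms of the parameters $\lambda_i$ of $\xi_i$, the function $g_{01}$ has a double zero on the divisor $\lambda_0=\lambda_1$, and $\beta_{01}$ has at most a double pole there. The derivation $\partial_2$ moves $\lambda_0$ and $\lambda_1$ by the same formula. So it is tangent to this divisor and does not raise the order of the pole. Thus $T_{012}$ is regular at $\lambda_0=\lambda_1$, and by symmetry at $\lambda_0=\lambda_2$. Being homogeneous of degree two in $\xi_0$, it is a binary quartic on the conic.

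Let $\xi_0=a+Ub$ with $(a,b)\in\mathcal C$. By (\ref{betalin}), $\partial_1$ preserves this relation, and $\partial_1\beta_{02}=\beta_{12}\,\xi_1\cdot b=\beta_{12}\beta_{01}$. Hence $T_{012}=0$. At a generic $U$, five distinct lines of $\mathcal C$ would give five distinct directions $\xi_0$, because $\xi_0$ determines $(a,b)$. This would force $T\equiv0$. The statement on phases now follows from Section 4.

The equation $F_{11}-F_{33}=\chi(F_{22}-F_{33})$, $\chi'\neq0,1$, has the four elementary symmetries $x_1\pm x_2\pm x_3$. It is nonintegrable for generic $\chi$, since $\chi'''$ enters (\ref{T}) with a nonzero coefficient.
\end{proof}

For example, the equation $\det U=1$ in three variables is nonintegrable \cite{FHK}. Its cone $\mathcal C$ is invariant under the connected group $SL(3)$, which preserves no line in $\C^3\oplus(\C^3)^*$. Hence $\mathcal C=0$, and a solution with $P_L\not\equiv0$ has no wave symmetry of order $L$ at all.

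\section{Solutions of the conformally invariant dBKP equations}
Following \cite{BK}, we take points $z_1,\dots,z_N$, $N\geq3$, with distinct squares. We treat the vertex operators $\D_i=\D(z_i)$ as partial derivatives $\partial/\partial x_i$, so the indices $i,j,k$ now number variables. For each triple of distinct indices the addition formula is
\be
f_{ij}f_{jk}f_{ki}+f_{ij}+f_{jk}+f_{ki}=0,\qquad
f_{ij}=\frac{z_i-z_j}{z_i+z_j}\,e^{F_{ij}}.
\label{add}
\ee
We assume that $f_{ij}\neq\pm1$. Then (\ref{add}) says that $f_{ij}=(p_i-p_j)/(p_i+p_j)$ for some functions $p_i=e^{q_i}$ with distinct squares. It follows that
\be
d(q_i-q_j)=\sinh(q_i-q_j)\,dF_{ij}.
\label{dq}
\ee
The linearization of (\ref{add}) is therefore
\be
\sum_{\rm cyc}\sinh(q_i-q_j)\,\delta F_{ij}=0.
\label{linB}
\ee
The generating Hamilton-Jacobi equations of \cite{BK} are
\be
\D_iS=s_i,\qquad s_i=\ln\frac{p_i+p}{p_i-p},
\label{HJ}
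\ee
where $p$, with values in the Riemann sphere, is to be eliminated. The symmetries $f(S_z(z_0))$ were obtained in \cite{BK} by varying the $\bar\partial$-data. We show that there are essentially no others, provided that $z$ is allowed to be the parameter of any local family of solutions of (\ref{HJ}).

\begin{theorem}\label{BKP}
Let $F$ satisfy (\ref{add}). For every family $S(x,z)$ of solutions of (\ref{HJ}) and every $f$, the function $f(S_z(x,z_0))$ satisfies (\ref{linB}). Conversely, let $f(\phi)$ satisfy (\ref{linB}) for all $f$ and all triples. Then either $\phi$ depends on a single $x_i$, or near a generic point $\phi=S_z(x,z_0)$ for such a family.
\end{theorem}
\begin{proof}
Take any function $p(x)\neq0,\infty,\pm p_i$ and put $w_i=q_i-\ln p$, so that $ds_i=-dw_i/\sinh w_i$. By (\ref{dq}), for distinct indices,
\be
\sinh w_i\,\D_ks_i-\sinh w_j\,\D_ks_j=-F_{ijk}\sinh(w_i-w_j).
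\label{key}
\ee
We also have the identities
\be
\sum_{\rm cyc}\sinh(w_i-w_j)\sinh w_k=0,\qquad
\sum_{\rm cyc}\sinh(w_i-w_j)\cosh w_k=0.
\label{trig}
\ee
Put $s=\sum s_idx_i$ and $\theta=\partial s/\partial p=p^{-1}\sum dx_i/\sinh w_i$. By the first identity, $\theta$ is null for each equation (\ref{linB}).

Multiplying (\ref{key}) by $\sinh w_k$ and summing cyclically, we get $\theta\wedge ds=0$. Write (\ref{HJ}) as $\D_jS=K_j(x,\D_1S)$ and choose $p(x)$ so that $s_1$ equals a constant $v$. Then $\theta\wedge ds=0$ gives
$$
\D_jK_k-\D_kK_j+\partial_vK_k\,\D_1K_j-\partial_vK_j\,\D_1K_k=0.
$$
By continuity this also holds at the values of $v$ that correspond to $p=0,\infty$. So the system is in involution, and $S$ can be prescribed on a line parallel to the $x_1$-axis.

Let $s=dS$. Multiplying (\ref{key}) by $\cosh w_k$ and summing cyclically, we find that $S$ satisfies (\ref{linB}). This is also true when $p\equiv0$ or $p\equiv\infty$, since then $S$ is affine. Hence $S_z$ satisfies (\ref{linB}). Its differential is a multiple of $\theta$, which proves the first statement.

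Conversely, the eikonal equations for $\phi$ are
$$
\sum_{\rm cyc}p_k(p_i^2-p_j^2)\phi_i\phi_j=0.
$$
If some $\phi_k$ vanishes identically, then $\phi_i\phi_j=0$ for all $i\neq j$, and $\phi$ depends on one variable. Otherwise, near a generic point, these equations say that the points $(p_i^2,p_i/\phi_i)$ are collinear,
$$
\phi_i=\frac{p_i}{Ap_i^2+B}.
$$
Thus $d\phi$ is proportional to $\theta$ for $p^2=-B/A$. We claim that $ds=0$ for this $p$. This is clear if $p\equiv0$ or $p\equiv\infty$.

Otherwise, take a point $x_0$ at which $p\neq0,\infty$, and a solution $\tilde S$ of (\ref{HJ}) with $\tilde p(x_0)=p(x_0)$. Include it in a family with $d\tilde S_z(x_0)\neq0$. In each triple of variables, both $p$ and $\tilde p$ then give the direction of a conformally invariant symmetry. Equations (\ref{Lax}) prescribe the derivatives of such a direction along $\ker\theta$. Hence at $x_0$ we have $ds=ds-d\tilde s=d(p-\tilde p)\wedge\theta=0$.

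So $s=dS$. Let $S(x,z)$ be the solution of (\ref{HJ}) equal to $S+(z-z_0)\phi$ on a line parallel to the $x_1$-axis. The differential of $S_z(x,z_0)$ is a multiple of $d\phi$, so $S_z(x,z_0)$ is a function of $\phi$. It equals $\phi$ on the line, where $\phi_1\neq0$. Hence it equals $\phi$.
\end{proof}

For $p\equiv\infty$ the derivatives $\phi_i$ are proportional to $p_i$, and (\ref{linB}) becomes $\sum_{\rm cyc}\phi_k(\phi_i^2-\phi_j^2)\phi_{ij}=0$. This is the continuum Schwarzian BKP equation of \cite{BK}.

We turn to the general conformally invariant equation, with $N=3$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ put
$$
n_i=\D_i\ln\frac{\phi_j}{\phi_k},\qquad \sigma=n_1+n_2+n_3,\qquad\sigma_i=\sigma-2n_i.
$$
The equation derived in \cite{BK}, together with its cyclic permutations, is
\be
\D_1\ln\frac{\sigma\sigma_1}{\sigma_2\sigma_3}
=\D_2\ln\frac{\sigma\sigma_2}{\sigma_3\sigma_1}
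=\D_3\ln\frac{\sigma\sigma_3}{\sigma_1\sigma_2}.
\label{genconf}
\ee

\begin{theorem}
Every solution $\phi$ of (\ref{genconf}) with nonzero $\phi_i,n_i,\sigma_i,\sigma$ is a conformally invariant symmetry of a solution $F$ of (\ref{add}), given by
\be
f_{jk}=\kappa\sigma_i,\qquad \kappa^2=-\frac{\sigma}{\sigma_1\sigma_2\sigma_3}.
\label{recon}
\ee
Near a generic point it has the form $\phi=S_z(x,z_0)$.
\end{theorem}
\begin{proof}
Formula (\ref{recon}) prescribes $F_{23},F_{31},F_{12}$. Equations (\ref{genconf}) are the compatibility conditions $\D_1F_{23}=\D_2F_{31}=\D_3F_{12}$, so $F$ exists. Since $\sigma_1+\sigma_2+\sigma_3=\sigma$, it satisfies (\ref{add}). Moreover, $1-f_{jk}^2=4n_jn_k/(\sigma_j\sigma_k)\neq0$.

The coefficient of $\delta F_{jk}$ in the linearization of (\ref{add}) is $f_{jk}+f_{12}f_{23}f_{31}=-2\kappa n_i$. The definition of $n_i$ gives, identically,
$$
\sum_{\rm cyc}n_i\phi_j\phi_k=0,\qquad\sum_{\rm cyc}n_i\phi_{jk}=0,
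$$
and these are equations (\ref{conf}). The last statement follows from Proposition~\ref{BKP}.
\end{proof}

\end{document}
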